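\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Waveform control of Raman-induced spin-orbit coupling in Bose-Einstein
condensates: the suppression of heating and its limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the tuning of synthetic spin-orbit coupling (SOC) in a
Bose-Einstein condensate by a periodic modulation of the Raman lasers. With a
sinusoidal modulation, the leading inter-band transition can be switched off
only at isolated values of the SOC strength. Here we remove that restriction.
For any prescribed reduction of the SOC, Raman coupling, and detuning, we
construct smooth waveforms for which the inter-band matrix element vanishes in
all the absorbing harmonics at once. We also evaluate the collisional heating of
a uniform condensate for an arbitrary waveform, to lowest order in the
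scattering length. At fixed effective parameters, the power absorbed from any
zero-mean modulation of the Raman amplitude grows with the driving frequency as
$\omega^{1/2}$. With the new waveforms it decreases as $\omega^{-1/2}$. We prove
that no smooth waveform achieves a faster decrease when the effective Raman
coupling is nonzero.
\end{abstract}

\maketitle

\section{Introduction}

Raman dressing is the standard route to spin-orbit coupling (SOC) in
Bose-Einstein condensates \cite{Lin2011,Martone}. The strength of the coupling
is set by the geometry of the beams, but it can be changed in real time by
modulating the Raman amplitude. A sinusoidal term of amplitude $\Omega_R$ and
high frequency $\omega$ multiplies it by $J_0(\Omega_R/\omega)$
\cite{Zhang2013}. The experiment that confirmed this prediction also found
heating, which peaked at intermediate frequencies and reached a plateau at
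higher ones \cite{JG}. Gomez Llorente and Plata \cite{GLP} traced the peak to
inter-band transitions, with a rate proportional to $J_1^2(\Omega_R/\omega)$, and
gave two remedies. The first is to work at a zero of $J_1$. As they pointed out,
this fixes the SOC strength, so control is lost. The second is to raise
$\omega$. Their model did not reproduce the plateau, which they conjectured to
have another origin.

Work on other driven gases casts doubt on the second remedy. Colliding atoms can
absorb quanta of the drive at any frequency \cite{BC,CM}. For a spin mixture
under an oscillating force, Li, Shteynas, and Ketterle \cite{LSK} found a
heating power that grows as $\omega^{1/2}$. (A power that decreases with
$\omega$ was found in Ref.~\cite{Shkedrov}, where the purpose of the drive is to
average out a spin-dependent potential.) There has also been progress in shaping
the drive. In lattice systems, a selected resonance can be canceled by
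interference with a second tone \cite{Viebahn,Murakami,Chen}. Cruickshank
\emph{et al.} \cite{Cruickshank} suppressed the parametric instabilities of a
shaken lattice condensate with multi-tone drives, the cancellation in their
single-band model becoming complete for impulsive forces. To our knowledge, no
smooth waveform has been given that cancels absorption in all harmonics at a
prescribed SOC, and no limit on the attainable suppression is known.

We provide both for a condensate in the plane-wave or single-minimum phase. The
leading heating terms turn out to be controlled by one complex function of time,
and they vanish when its spectrum is one-sided. We show that this condition can
be met for any target Hamiltonian with reduced SOC. The absorbed power then
scales as $\omega^{-1/2}$ instead of $\omega^{1/2}$, and we prove that this
exponent is optimal. The use of one-sided spectra is borrowed from mesoscopic
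transport, where Levitov and coworkers showed that quantized Lorentzian voltage
pulses excite electrons without creating holes \cite{Levitov}. One of our
waveforms has their pulse shape.

We proceed in four steps. In Sec.~II, the method of control is formulated for a
generic waveform. In Sec.~III, the collisional heating is derived through second
order in the transition amplitude. The waveforms that cancel the leading order
are constructed in Sec.~IV. Section~V contains the proof of optimality and the
limits of applicability. Section~VI closes the paper.

\section{Control of the spin-orbit coupling with a generic waveform}

Up to a constant, the single-particle Hamiltonian is \cite{Lin2011}
\begin{equation}
H=\frac{\hbar^2k^2}{2m}+\alpha_0k_x\sigma_z
+\frac{\hbar}{2}\mathbf B(t)\cdot\bm\sigma ,
\label{eq:H}
\end{equation}
where $\hbar\mathbf k$ is the quasi-momentum, $\alpha_0=2E_L/k_L$, and
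$E_L=\hbar^2k_L^2/2m$ is the recoil energy. Without driving,
$\mathbf B=(\Omega_0,0,\delta_0)$, with $\Omega_0$ the Raman amplitude and
$\delta_0$ the detuning. The intensity, relative phase, and frequency difference
of the lasers give access to all three components of $\mathbf B$.

We write $\tau=\omega t$. A prime denotes $d/d\tau$, and a bar denotes the
average over a period. The harmonics of a periodic function are defined by
\begin{equation}
f(\tau)=\sum_lf_l\,e^{-il\tau},
\end{equation}
so that $l\geq1$ corresponds to the absorption of $l$ quanta. We call $f$
\emph{one-sided} if $f_l=0$ for all $l\geq1$. Products and derivatives of smooth
one-sided functions are one-sided, and the average of their product is the
product of their averages. ``Smooth'' always means infinitely differentiable.

We allow any drive of the form
$\mathbf B=\omega\,\mathbf f(\tau)+\mathbf B_0(\tau)$, with $\mathbf f$ and
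$\mathbf B_0$ smooth and $2\pi$-periodic, whose strong part produces a closed
cycle of spin rotations. That is, the unitary solution of
$iU'=\frac12\mathbf f\cdot\bm\sigma\,U$ obeys $U(2\pi)=\pm U(0)$. The
transformed Hamiltonian $\tilde H=U^\dagger HU-i\hbar U^\dagger\dot U$ is
\begin{equation}
\tilde H=\frac{\hbar^2k^2}{2m}+\alpha_0k_x\,\mathbf n(\tau)\cdot\bm\sigma
+\frac{\hbar}{2}\mathbf b(\tau)\cdot\bm\sigma ,
\label{eq:Ht}
\end{equation}
where $\mathbf n\cdot\bm\sigma=U^\dagger\sigma_zU$ and
$\mathbf b\cdot\bm\sigma=U^\dagger\mathbf B_0\cdot\bm\sigma\,U$. Note that
$\mathbf n$ is a unit vector. The Hamiltonian of control, $H_0$, is the average
of $\tilde H$. After a fixed spin rotation, it has the undriven form with
effective parameters $\alpha$, $\Omega\geq0$, and $\delta$, where
\begin{equation}
\alpha=\eta\,\alpha_0,\qquad \eta=|\bar{\mathbf n}|.
\end{equation}
We call $(\alpha,\Omega,\delta)$ the \emph{target} and take $0<\eta<1$.

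The condensate occupies a minimum $k_x=k_0$ of the lower band of $H_0$. The band
splitting there, $\hbar\Delta>0$, and a unit vector $\mathbf e_3$ are defined by
$\alpha_0k_0\bar{\mathbf n}+\hbar\bar{\mathbf b}/2=\hbar\Delta\,\mathbf e_3/2$.
The angle $\theta$ between $\mathbf e_3$ and $\bar{\mathbf n}$ is fixed by the
target:
\begin{equation}
\Delta\sin\theta=\Omega,\qquad \Delta\cos\theta=\delta+2\alpha k_0/\hbar .
\label{eq:theta}
\end{equation}
Let $(\mathbf e_1,\mathbf e_2,\mathbf e_3)$ be a right-handed orthonormal frame,
and let $|\pm\rangle$ be the eigenstates of $\mathbf e_3\cdot\bm\sigma$. The
spin state of the condensate is $|-\rangle$. In the basis
$(|+\rangle,|-\rangle)$,
\begin{equation}
\mathbf n\cdot\bm\sigma=\begin{pmatrix}\nu&w\\w^*&-\nu\end{pmatrix},\qquad
w=\mathbf n\cdot(\mathbf e_1-i\mathbf e_2),\qquad
\nu=\mathbf n\cdot\mathbf e_3 .
\label{eq:w}
\end{equation}
These functions and their averages satisfy
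\begin{equation}
|w|^2+\nu^2=1,\qquad |w_0|=\eta\sin\theta,\qquad \nu_0=\eta\cos\theta .
\label{eq:constraints}
\end{equation}
We say that the drive is \emph{dark} if the spin-flip element $w(\tau)$ is
one-sided.

When only the amplitude is modulated,
$\mathbf B=(\Omega_0+\omega\zeta',0,\delta_0)$ with $\Omega_0\geq0$, we have
$U=e^{-i\zeta\sigma_x/2}$ and $\mathbf n=(0,\sin\zeta,\cos\zeta)$. We choose the
additive constant in $\zeta$ so that $\bar{\mathbf n}=(0,0,\eta)$. Then
$\Omega=\Omega_0$, $\delta=\eta\delta_0$, and
$\mathbf e_3=(\sin\theta,0,\cos\theta)$. With $\mathbf e_2=(0,1,0)$,
\begin{equation}
-w=\sin\theta\cos\zeta+i\sin\zeta .
\label{eq:wamp}
\end{equation}
The scheme of Refs.~\cite{Zhang2013,JG,GLP} corresponds to
$\zeta'=(\Omega_R/\omega)\cos\tau$ and $\eta=|J_0(\Omega_R/\omega)|$.

\section{Collisional heating at high driving frequencies}

We take a uniform three-dimensional condensate of density $\rho$ at zero
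temperature, with a contact interaction of strength $g=4\pi\hbar^2a/m$. Its
small spin dependence is postponed to Sec.~V\,B. As in Refs.~\cite{BC,LSK}, the
drive is included exactly in the single-particle states, and the interaction is
treated with the Floquet golden rule. This is the lowest order in $g$, which is
appropriate for $g\rho\ll\hbar\omega\ll\hbar^2/ma^2$. All our statements on
collisional heating refer to this model. We study it for small
\begin{equation}
\epsilon=E_L/\hbar\omega
\end{equation}
at fixed target. The constants in the estimates may depend on the waveform and
on the target, but not on $\epsilon$ or on the order $l$ of the harmonic.

\subsection{Production of pairs of excited atoms}

A collision takes two condensate atoms to quasi-momenta displaced by
$\pm\mathbf q$. Apart from a kinetic phase, the spinor at displacement
$\mathbf q$ obeys
\begin{equation}
i\psi'=(\kappa\,\mathbf n+\epsilon\,\mathbf c)\cdot\bm\sigma\,\psi,\qquad
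\kappa=\frac{\alpha_0q_x}{\hbar\omega},\qquad
\mathbf c=\frac{\alpha_0k_0\mathbf n+\hbar\mathbf b/2}{E_L}.
\label{eq:spin}
\end{equation}
Let $u_\lambda(\kappa,\tau)$, $\lambda=\pm$, be its periodic Floquet modes, with
quasi-energies $\hbar\omega e_\lambda(\kappa)$ and $|e_\lambda|\leq1/2$. The
condensate spinor $\chi=u_-(0,\tau)$ is the mode that tends to $|-\rangle$ as
$\epsilon\to0$. The matrix element for creating a pair is
$g\rho M^{\lambda\lambda'}$, with
\begin{equation}
M^{\lambda\lambda'}(\tau)=\langle u_\lambda(\kappa)|\chi\rangle
\langle u_{\lambda'}(-\kappa)|\chi\rangle .
\end{equation}
Counting each unordered pair once, the rate of $l$-quantum events per atom is
\cite{BC}
\begin{equation}
\Gamma_l=\frac{\pi g^2\rho}{\hbar}\sum_{\lambda\lambda'}
\int\frac{d^3q}{(2\pi)^3}\,|M_l^{\lambda\lambda'}|^2\,
\delta\!\left[\frac{\hbar^2q^2}{m}+\hbar\omega(e_{\lambda\lambda'}-l)\right],
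\end{equation}
where $e_{\lambda\lambda'}=e_\lambda(\kappa)+e_{\lambda'}(-\kappa)-2e_-(0)$. The
power absorbed per atom is $P=\sum_ll\hbar\omega\,\Gamma_l$. The integral of the
delta function over $q_y$ and $q_z$ is $\pi m/\hbar^2$ times a step function.
Using $dq_x=k_L\,d\kappa/2\epsilon$, we get
\begin{equation}
\Gamma_l=\frac{\gamma_0}{8\epsilon}\sum_{\lambda\lambda'}\int d\kappa\,
|M_l^{\lambda\lambda'}|^2\,
\Theta\!\left(l-\frac{\kappa^2}{2\epsilon}-e_{\lambda\lambda'}\right),\qquad
\gamma_0=8\pi a^2\rho\,\frac{\hbar k_L}{m}.
\label{eq:rate}
\end{equation}

Two estimates control this expression. First, the angle of a product of
rotations is at most the sum of their angles. Hence
$|e_\lambda(\kappa)|\leq|\kappa|+\epsilon\max|\mathbf c|$ and
$|e_{\lambda\lambda'}|\leq2|\kappa|+4\epsilon\max|\mathbf c|$. For small
$\epsilon$, the channels with $l<0$ are therefore closed. For $l\geq1$, there is
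a constant $C$ such that all four step functions satisfy
\begin{equation}
\Theta=1\ \text{ for }|\kappa|<\kappa_l-C\epsilon,\qquad
\Theta=0\ \text{ for }|\kappa|>\kappa_l+C\epsilon,\qquad
\kappa_l=\sqrt{2\epsilon l}.
\label{eq:range}
\end{equation}

Second, repeated use of Eq.~(\ref{eq:spin}) bounds the $p$th derivative of
$u_\lambda$ by $C_p(1+|\kappa|)^p$. Integration by parts then bounds
$|M_l^{\lambda\lambda'}|$ by a constant times $[(1+|\kappa|)/l]^p$. In the
allowed range $|\kappa|\leq\sqrt l$, so this is $O(l^{-p/2})$ for every $p$. The
harmonics with $l>\epsilon^{-1/2}$ thus contribute less than any power of
$\epsilon$ to $P$. For the remaining ones, $\kappa=O(\epsilon^{1/4})$, and we
can expand in $\kappa$ and $\epsilon$.

\subsection{Expansion of the transition amplitudes}

Let $\mathbf N$, $W$, and $V$ be the primitives with zero average of
$\mathbf n-\bar{\mathbf n}$, $w-w_0$, and $\nu-\nu_0$. Let $\mathcal U(\tau)$ be
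the propagator of Eq.~(\ref{eq:spin}). With the principal branch of the
logarithm, we define
\begin{equation}
K=\frac{i}{2\pi}\ln\mathcal U(2\pi),\qquad
Q(\kappa,\tau)=e^{i\kappa\mathbf N(0)\cdot\bm\sigma}\,e^{-iK\tau}\,
\mathcal U^\dagger(\tau).
\end{equation}
The matrix $Q$ is unitary, smooth and periodic in $\tau$, and analytic in
$(\kappa,\epsilon)$ near the origin. It maps the Floquet modes to constant
orthonormal spinors. Therefore,
\begin{equation}
\sum_{\lambda\lambda'}|M_l^{\lambda\lambda'}|^2=\|\mathcal M_l\|^2,\qquad
\mathcal M(\tau)=Q(\kappa)\chi\otimes Q(-\kappa)\chi .
\label{eq:norm}
\end{equation}
At $\kappa=0$, the matrix $K/\epsilon$ tends to
$\bar{\mathbf c}\cdot\bm\sigma$, which is nondegenerate because $\Delta>0$.
Hence $\chi$ is analytic in $\epsilon$. Moreover, $\mathcal M$ does not depend
on $\tau$ at $\kappa=0$, for any $\epsilon$. Taylor's formula and integration by
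parts give, for $l\geq1$ and every $p$,
\begin{equation}
\mathcal M_l=\kappa\,\mathcal M_l^{(1)}+\kappa^2\mathcal M_l^{(2)}
+O\!\left[(|\kappa|^3+|\kappa|\epsilon)\,l^{-p}\right].
\label{eq:taylor}
\end{equation}
The two coefficients are evaluated at $\epsilon=0$, where $\chi=|-\rangle$. A
shift of $k_0$ of order $\epsilon$ affects only the remainder.

To find the coefficients, we introduce the two-atom operators
$A=\mathbf n\cdot(\bm\sigma^{(1)}-\bm\sigma^{(2)})$ and
$D=\mathbf N\cdot(\bm\sigma^{(1)}-\bm\sigma^{(2)})$. At $\epsilon=0$, the product
$R=Q(\kappa)\otimes Q(-\kappa)$ satisfies
\begin{equation}
R'=-i\mathcal KR+i\kappa RA,\qquad R=1+i\kappa D+\kappa^2R^{(2)}+\dots,
\end{equation}
where $\mathcal K=\kappa\bar A+\kappa^2\mathcal K^{(2)}+\dots$ is constant in
$\tau$. The terms of order $\kappa^2$ give
$(R^{(2)})'=-i\mathcal K^{(2)}+\bar AD-DA$. Consequently,
\begin{equation}
\mathcal M_l^{(1)}=iD_l|{--}\rangle,\qquad
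\mathcal M_l^{(2)}=\frac il\,(\bar AD-DA)_l\,|{--}\rangle .
\label{eq:M12}
\end{equation}
Let $|S\rangle=(|{+-}\rangle-|{-+}\rangle)/\sqrt2$ and
$|T\rangle=(|{+-}\rangle+|{-+}\rangle)/\sqrt2$. From Eq.~(\ref{eq:w}),
\begin{equation}
A|{--}\rangle=\sqrt2\,w|S\rangle,\qquad
A|S\rangle=\sqrt2\,w^*|{--}\rangle+2\nu|T\rangle-\sqrt2\,w|{++}\rangle .
\label{eq:action}
\end{equation}
The same relations hold for $D$, with $W$ and $V$ in place of $w$ and $\nu$.
Since $W_l=iw_l/l$,
\begin{equation}
\mathcal M_l^{(1)}=-\frac{\sqrt2\,w_l}{l}\,|S\rangle .
\label{eq:M1}
\end{equation}
The vector $\mathcal M_l^{(2)}$ lies in the triplet space, so it is orthogonal to
$\mathcal M_l^{(1)}$. For a dark drive, both $D_l|{--}\rangle$ and $(wW)_l$
vanish for $l\geq1$, and Eq.~(\ref{eq:M12}) reduces to
\begin{equation}
\mathcal M_l^{(2)}=-\frac{2i}{l}
\left[(wW^*)_l\,|{--}\rangle+\sqrt2\,(wV)_l\,|T\rangle\right].
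\label{eq:M2}
\end{equation}

\subsection{The absorbed power}

By Eqs.~(\ref{eq:range}) and (\ref{eq:norm}), the sum of integrals in
Eq.~(\ref{eq:rate}) lies between the integrals of $\|\mathcal M_l\|^2$ over
$|\kappa|<\kappa_l-C\epsilon$ and over $|\kappa|<\kappa_l+C\epsilon$. Its
leading term is $\frac23\kappa_l^3\|\mathcal M_l^{(1)}\|^2$. For a dark drive
this vanishes, and the leading term is
$\frac25\kappa_l^5\|\mathcal M_l^{(2)}\|^2$. In both cases, the shift of the
limits and the remainder in Eq.~(\ref{eq:taylor}) carry at least one more factor
$\epsilon^{1/2}$, with coefficients that fall faster than any power of $l$. The
errors can therefore be summed over $l$. For any waveform, we obtain
\begin{equation}
P=\frac{\sqrt2}{3}\,\gamma_0E_L
\left[\Lambda_1\sqrt{\frac{\hbar\omega}{E_L}}+O(1)\right],\qquad
\Lambda_1=\sum_{l\geq1}\sqrt l\,|w_l|^2 .
\label{eq:P1}
\end{equation}
The coefficient $\Lambda_1$ vanishes if and only if the drive is dark. In that
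case,
\begin{equation}
P=\frac{4\sqrt2}{5}\,\gamma_0E_L
\left[\Lambda_2\sqrt{\frac{E_L}{\hbar\omega}}+O(\epsilon)\right],\qquad
\Lambda_2=\sum_{l\geq1}l^{3/2}\left[|(wW^*)_l|^2+2|(wV)_l|^2\right].
\label{eq:P2}
\end{equation}
In the same way, the rate at which atoms leave the condensate is
\begin{equation}
2\sum_{l\geq1}\Gamma_l=\frac{2\sqrt2}{3}\,\gamma_0
\left[\epsilon^{1/2}\sum_{l\geq1}\frac{|w_l|^2}{\sqrt l}+O(\epsilon)\right].
\label{eq:loss}
\end{equation}
For a dark drive, it is $O(\gamma_0\epsilon^{3/2})$.

For the sinusoidal modulation, Eq.~(\ref{eq:wamp}) gives
\begin{equation}
\Lambda_1=\sum_{l=1,3,\dots}\sqrt l\,J_l^2(\Omega_R/\omega)
+\sin^2\theta\sum_{l=2,4,\dots}\sqrt l\,J_l^2(\Omega_R/\omega).
\label{eq:sin}
\end{equation}
This is positive even at the zeros of $J_1$. Raising $\omega$ at fixed SOC makes
the collisions rarer, but it increases the absorbed power. The exponent is the
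one found for an oscillating force in Ref.~\cite{LSK}.

The effect has a relevant size. Take $^{87}$Rb with $a=5.3$~nm and
$E_L/h=1.84$~kHz. For $10^5$ atoms in the trap of Ref.~\cite{JG}, the mean
Thomas-Fermi density is $5.5\times10^{13}\,\mathrm{cm}^{-3}$, and
$\gamma_0\simeq160\,\mathrm s^{-1}$. At $\omega/2\pi=10$~kHz,
$\Omega_R/\omega=4.5$, and $\Omega_0=0$, the leading term of
Eq.~(\ref{eq:loss}) is about $11\,\mathrm s^{-1}$. The inverse lifetime measured
with that drive was $14\,\mathrm s^{-1}$ \cite{JG}. Only the order of magnitude
is significant, because $\epsilon\simeq0.18$ is not very small and the measured
loss involves evaporation. Pair production is thus a candidate for the
high-frequency heating left unexplained in Ref.~\cite{GLP}, although we do not
calculate the temperature of the plateau.

\section{Construction of dark waveforms}

\subsection{Modulation of the Raman amplitude}

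Suppose first that only the amplitude is modulated. Then
$\zeta(\tau+2\pi)=\zeta(\tau)+2\pi d$ with an integer $d$, and the mean Raman
amplitude is $\Omega_0+d\omega$. From Eq.~(\ref{eq:wamp}),
$\mathrm{Im}(w^*w')=\zeta'\sin\theta$. Averaging gives the sum rule
\begin{equation}
\sum_{l\geq1}l\left(|w_{-l}|^2-|w_l|^2\right)=d\sin\theta .
\label{eq:sumrule}
\end{equation}
If the drive is dark and $d\sin\theta\leq0$, then $w$ is constant. So is
$\zeta$, by continuity, and $\eta=1$. Hence \emph{every zero-mean amplitude
modulation that changes the SOC has $\Lambda_1>0$}, however many tones it
contains. A dark amplitude modulation needs $\Omega>0$ and $d\geq1$.

We now show that $d=1$ suffices for every target with $\Omega>0$. Put
$s=\sin\theta$. As $\zeta$ increases, $-w$ runs counterclockwise along an
ellipse with semi-axes $s$ and $1$. The target requires the average of $-w$ to
be the interior point $\eta s$. The only freedom is the speed at which the
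ellipse is traversed.

By the Riemann mapping theorem, there is a unique conformal map $\Phi$ of the
unit disk onto the interior of the ellipse with $\Phi(0)=\eta s$ and a positive
derivative at the origin. Since the ellipse is an analytic curve, $\Phi$ extends
analytically across the unit circle, with a nonzero derivative there
\cite{Nehari}. The relation
\begin{equation}
s\cos\zeta(\tau)+i\sin\zeta(\tau)=\Phi(e^{i\tau})
\label{eq:riemann}
\end{equation}
therefore defines a smooth increasing function $\zeta(\tau)$ with $d=1$. The
right-hand side is a power series in $e^{i\tau}$, so the drive is dark. Its
average is $\Phi(0)$, so $\overline{\cos\zeta}=\eta$ and
$\overline{\sin\zeta}=0$. The choice $\Omega_0=\Omega$ and
$\delta_0=\delta/\eta$ then gives the required $H_0$.

The waveform can be written explicitly. By uniqueness, $\Phi$ commutes with
complex conjugation, so we can take $\zeta$ odd in $\tau$. Then $d\tau/d\zeta$
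is a cosine series in $\zeta$, with coefficients $p_j=\overline{\cos j\zeta}$.
Write $2\Phi=X+Y$, where $X=(s+1)e^{i\zeta}$ and $Y=(s-1)e^{-i\zeta}$. Since
$XY=s^2-1$ is constant, $X^j+Y^j$ is a polynomial in $\Phi$. Its average is
obtained by setting $\Phi=\eta s$, that is, by replacing $X$ and $Y$ with the
two numbers whose sum is $2\eta s$ and whose product is $s^2-1$. That average
also equals $[(s+1)^j+(s-1)^j]\,p_j$. We arrive at the Raman amplitude
\begin{equation}
B_x(t)=\Omega_0+\omega\zeta',\qquad
\frac1{\zeta'}=1+2\sum_{j\geq1}p_j\cos j\zeta ,
\label{eq:amp}
\end{equation}
with
\begin{equation}
p_j=\frac{(\eta s+r)^j+(\eta s-r)^j}{(s+1)^j+(s-1)^j},\qquad
r=\sqrt{1-(1-\eta^2)s^2}.
\end{equation}
The series converges geometrically, because $\eta s+r<s+1$. As $s\to0$, the
coefficients $p_j$ tend to $1$ for even $j$ and to $\eta$ for odd $j$. The
waveform then degenerates into two instantaneous $\pi$ pulses per period, a
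counterpart of the impulsive drive of Ref.~\cite{Cruickshank}. This singular
limit is avoided if the detuning is modulated too.

\subsection{Joint modulation of the amplitude and the detuning}

For any target, we define $0<\vartheta<\pi$ and $\beta$ by
\begin{equation}
\cos\vartheta=\eta\cos\theta,\qquad \beta\sin\vartheta=\eta\sin\theta .
\label{eq:match}
\end{equation}
Since $(1-\beta^2)\sin^2\vartheta=1-\eta^2$, we have $0\leq\beta<1$. We take
$B_y=0$ and
\begin{equation}
B_x=(\Delta+\omega\zeta')\sin\vartheta,\qquad
B_z=(\Delta+\omega\zeta')\cos\vartheta-\frac{2\alpha_0k_0}{\hbar},
\label{eq:joint}
\end{equation}
where
\begin{equation}
e^{i\zeta}=\frac{e^{i\tau}+\beta}{1+\beta e^{i\tau}},\qquad
\zeta'=\frac{1-\beta^2}{1+2\beta\cos\tau+\beta^2}.
\label{eq:lorentz}
\end{equation}
This is a periodic train of Lorentzian pulses of area $2\pi$ \cite{Levitov}.

With $\mathbf e_3=(\sin\vartheta,0,\cos\vartheta)$, $\mathbf e_2=(0,1,0)$, and
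$U=\exp(-i\zeta\,\mathbf e_3\cdot\bm\sigma/2)$, Eq.~(\ref{eq:Ht}) becomes
\begin{equation}
\tilde H=\frac{\hbar^2k^2}{2m}+\alpha_0(k_x-k_0)\,\mathbf n\cdot\bm\sigma
+\frac{\hbar\Delta}{2}\,\mathbf e_3\cdot\bm\sigma ,
\label{eq:Hjoint}
\end{equation}
with $\nu=\cos\vartheta$ and
\begin{equation}
w=-e^{i\zeta}\sin\vartheta=-\sin\vartheta
\Big[\beta+(1-\beta^2)\sum_{j\geq1}(-\beta)^{j-1}e^{ij\tau}\Big].
\label{eq:wjoint}
\end{equation}
The drive is dark. By Eq.~(\ref{eq:match}), $\bar{\mathbf n}$ has length $\eta$
and makes the angle $\theta$ with $\mathbf e_3$. By Eq.~(\ref{eq:theta}), the
spin part of the target Hamiltonian is
$\alpha(k_x-k_0)\sigma_z+\frac12\hbar\Delta(\sigma_x\sin\theta+\sigma_z\cos\theta)$.
The average of Eq.~(\ref{eq:Hjoint}) therefore coincides with the target, at all
$\mathbf k$, up to a fixed spin rotation.

For $\Omega=0$, we get $\beta=0$, and the drive reduces to the static detuned
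Raman field used to produce light-induced vector potentials \cite{Lin2009}. The
modulation is what allows a finite gap $\hbar\Omega$ between the two branches of
reduced SOC.

The residual heating can be evaluated explicitly. Here $V=0$, and
\begin{equation}
W^*=-i(1-\beta^2)\sin\vartheta\sum_{j\geq1}\frac{(-\beta)^{j-1}}{j}\,e^{-ij\tau}.
\end{equation}
Multiplying by Eq.~(\ref{eq:wjoint}), we find, for $l\geq1$,
\begin{equation}
(wW^*)_l=i(1-\beta^2)(-\beta)^l\sin^2\vartheta
\Big[-\frac1l+(1-\beta^2)\sum_{j\geq1}\frac{\beta^{2j-2}}{l+j}\Big].
\end{equation}
Collecting equal powers of $\beta$ in the bracket gives
\begin{equation}
\Lambda_2=(1-\eta^2)^2\sum_{l\geq1}l^{3/2}\beta^{2l}
\Big[\sum_{j\geq0}\frac{\beta^{2j}}{(l+j)(l+j+1)}\Big]^2 .
\label{eq:L2}
\end{equation}
The inner sum is at most $1/l$, so
$\Lambda_2\leq(1-\eta^2)^2\beta^2/(1-\beta^2)$. With Eq.~(\ref{eq:match}), this
is
\begin{equation}
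\Lambda_2\leq\eta^2(1-\eta^2)\sin^2\theta\leq\tfrac14
\end{equation}
for all targets.

As an example, let the SOC be halved in the single-minimum phase at zero
detuning ($\eta=1/2$, $\theta=\pi/2$). The waveforms (\ref{eq:amp}) and
(\ref{eq:joint}) then coincide, and Eq.~(\ref{eq:L2}) gives
$\Lambda_2\simeq0.046$. The sinusoidal drive needs $\Omega_R/\omega\simeq1.52$,
for which Eq.~(\ref{eq:sin}) gives $\Lambda_1\simeq0.40$. To leading order,
\begin{equation}
\frac{P_{\rm dark}}{P_{\rm sin}}
=\frac{12\Lambda_2}{5\Lambda_1}\,\frac{E_L}{\hbar\omega}
\simeq0.28\,\frac{E_L}{\hbar\omega}.
\end{equation}
The two drives use almost the same average amplitude. The mean of
$|\omega\zeta'|$ is $\omega$ for the dark drive, whose peak is $3\omega$, and
$0.97\,\omega$ for the sinusoidal one.

\subsection{Inhibition of the inter-band transfer}

The same waveforms remove the mechanism identified in Ref.~\cite{GLP}. There,
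the transfer rate is the golden-rule rate induced by the harmonics $\tilde H_l$,
$l\geq1$, between eigenstates of $H_0$. For our two drives,
\begin{equation}
\tilde H_l=\Big(\alpha_0k_x+\frac{\hbar\delta_0}{2}\Big)\mathbf n_l\cdot\bm\sigma
\qquad\text{and}\qquad
\tilde H_l=\alpha_0(k_x-k_0)\,\mathbf n_l\cdot\bm\sigma ,
\end{equation}
respectively. In both cases,
\begin{equation}
\langle+|\tilde H_l|-\rangle\propto w_l=0\qquad(l\geq1).
\end{equation}
For a uniform condensate, that rate is therefore zero at every frequency,
including all the resonances $l\omega=\Delta$, and for any width of the final
state. In contrast with the use of a zero of $J_1$, no condition is imposed on
the SOC strength.

The Lorentzian drive has a stronger property. Since $\nu$ is constant,
$\mathbf n_l\cdot\bm\sigma|-\rangle=0$ for $l\geq1$. The absorbing harmonics
then annihilate every many-body state with all its spins in $|-\rangle$,
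whatever its spatial wave function. This includes the trapped condensates with
$\Omega=\delta=0$ treated in Ref.~\cite{GLP}. For $\Omega\neq0$, the spinor of
the lower band varies over the momentum width of a trapped cloud, and the
cancellation is exact only in the uniform limit.

\section{Limits to the suppression of heating}

\subsection{Optimality of the frequency dependence}

It is natural to ask whether a more elaborate waveform could cancel $\Lambda_2$
as well as $\Lambda_1$. Suppose that both vanish. Then $w$, $F=wW^*$, and $G=wV$
are all one-sided. Differentiating $F$ and $G$, we obtain
\begin{equation}
w^2w^*=w^2w_0^*+wF'-w'F,\qquad w^2\nu=w^2\nu_0+wG'-w'G .
\end{equation}
We multiply the constraint $ww^*+\nu^2=1$ by $w^4$ and insert these relations:
\begin{equation}
w^3\left(w^2w_0^*+wF'-w'F\right)+\left(w^2\nu_0+wG'-w'G\right)^2=w^4 .
\end{equation}
Every function in this identity is one-sided. Its average is thus obtained by
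replacing each factor with its own average, and the derivatives average to zero.
The result is $w_0^4(|w_0|^2+\nu_0^2)=w_0^4$. By Eq.~(\ref{eq:constraints}),
\begin{equation}
\eta^4(1-\eta^2)\sin^4\theta=0 .
\end{equation}
This is impossible for $0<\eta<1$ and $\Omega\neq0$. For such a target,
Eqs.~(\ref{eq:P1}) and (\ref{eq:P2}) imply that every drive of the class defined
in Sec.~II satisfies
\begin{equation}
\liminf_{\omega\to\infty}\ \omega^{1/2}P>0 .
\label{eq:lower}
\end{equation}
The class includes arbitrary smooth modulations of amplitude, phase, and
detuning. Hence \emph{the waveforms of Sec.~IV attain the best possible
exponent}. We do not claim that their coefficient $\Lambda_2$ is the smallest
possible.

Readjusting the waveform at each frequency does not evade Eq.~(\ref{eq:lower}),
as long as it converges, with its derivatives, to a smooth limit with the given
target. The constants in Eqs.~(\ref{eq:range}) and (\ref{eq:taylor}) are then
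uniform. By the argument above, the limiting waveform has some $l\geq1$ with
$\mu^2=\|\mathcal M_l^{(1)}\|^2+\|\mathcal M_l^{(2)}\|^2>0$. The two vectors are
orthogonal for every waveform, so they cannot cancel each other. For small
$\epsilon$, Eq.~(\ref{eq:taylor}) gives $\|\mathcal M_l\|\geq\mu\kappa^2/2$ on
the interval $\kappa_l/4<\kappa<\kappa_l/2$. That interval alone contributes to
$P$ at least a positive constant times $\epsilon^{1/2}$.

\subsection{Spin-dependent scattering}

With three different scattering lengths, $g$ is replaced by the operator
$\hat g=g+g_1(\sigma_z^{(1)}+\sigma_z^{(2)})+g_2\sigma_z^{(1)}\sigma_z^{(2)}$.
As noted in Ref.~\cite{GLP}, it becomes time dependent in the transformed frame,
where $\sigma_z\to\mathbf n\cdot\bm\sigma$. The pair amplitude is now
$g\mathcal M=[Q(\kappa)\otimes Q(-\kappa)]\,\hat g(\tau)\,\chi\otimes\chi$. At
$\kappa=\epsilon=0$, it equals
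\begin{equation}
(g-2g_1\nu+g_2\nu^2)|{--}\rangle+\sqrt2\,(g_1-g_2\nu)\,w|T\rangle
+g_2w^2|{++}\rangle .
\label{eq:spindep}
\end{equation}
Let $\xi=(|g_1|+|g_2|)/g$. For a generic waveform, Eq.~(\ref{eq:spindep}) has
absorbing harmonics. By Eq.~(\ref{eq:rate}), they add a power of order
$\gamma_0E_L\,\xi^2\epsilon^{-3/2}$. For the drive (\ref{eq:amp}), the result
(\ref{eq:P2}) therefore holds when $\xi\ll\epsilon$.

For the Lorentzian drive, $\nu$ is constant, and $w$ and $w^2$ are one-sided. The
absorbing harmonics of Eq.~(\ref{eq:spindep}) then vanish for any $g_1$ and
$g_2$. The remaining correction to $\mathcal M_l$ is
$O[\xi(|\kappa|+\epsilon)l^{-p}]$, and Eq.~(\ref{eq:P2}) requires only
$\xi^2\ll\epsilon$. For the $^{87}$Rb states of Ref.~\cite{JG},
$\xi\simeq2\times10^{-3}$, so both conditions are easily met.

\subsection{Restrictions on the state and on its preparation}

A dark drive protects one spin orientation. By Eq.~(\ref{eq:action}), the
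harmonic $A_l$ couples the triplet states $|{--}\rangle$, $|T\rangle$, and
$|{++}\rangle$ to the singlet with the amplitudes $\sqrt2\,w_l$, $2\nu_l$, and
$-\sqrt2\,(w^*)_l$. These vanish together for all $l\geq1$ only if $\mathbf n$
is constant. The symmetric products of two different spinors span the whole
triplet space. The cancellation therefore does not extend to the stripe phase or
to a spin mixture. Collisions with thermal atoms are not covered either.

The waveform must follow the target during a ramp. For the drive
(\ref{eq:amp}), at fixed $\Omega_0>0$ and $\delta_0$, the limit $\eta\to0$ gives
$s=1$ and $\zeta'=1$, which is a constant Raman amplitude $\Omega_0+\omega$. One
can thus start from an ordinary dressed condensate and increase $\eta$ through
waveforms that are all dark. We have not analyzed the nonadiabatic corrections
to this ramp.

There are also practical requirements. An error in the mean Raman amplitude
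enters $H_0$ directly, so its relative size must be well below $\epsilon$. The
dressing must remain weak compared with the separation from other Zeeman levels.
Spontaneous emission, which is not included here, grows with the laser
intensity. These effects set an upper limit on the useful driving frequency.

\section{Concluding remarks}

The conflict between tuning the SOC and canceling the inter-band transfer, found
in Ref.~\cite{GLP}, is a consequence of the sinusoidal waveform. It disappears
when the spin-flip matrix element is given a one-sided spectrum. A smooth
modulation of the Raman amplitude achieves this for any target with reduced SOC
and nonzero Raman coupling. A Lorentzian modulation of amplitude and detuning
achieves it with no condition on the Raman coupling, and also cancels the
leading effect of spin-dependent scattering.

The same condition governs collisional heating. Within the Floquet golden rule,
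it changes the absorbed power from $\omega^{1/2}$ to $\omega^{-1/2}$, and the
loss rate from $\omega^{-1/2}$ to $\omega^{-3/2}$. For nonzero Raman coupling,
the exponent of the power cannot be improved by any smooth waveform. Two
problems remain open: minimizing the residual coefficient at a given peak
intensity, and describing interactions beyond the lowest order when
$\hbar\omega$ is comparable to the mean-field energy.

\end{document}
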